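\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb R^n}
\newcommand{\Sch}{\mathscr S}

\begin{document}

\title[Hermite Bochner-Riesz means via local energy]
{Almost everywhere convergence of Hermite Bochner-Riesz means via a local energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denote by $S_R^\lambda(H)$ the Bochner-Riesz means of $H=-\Delta+|x|^2$ on $\RN$, and put $\lambda(p)=\max\{n(1/2-1/p)-1/2,\,0\}$. Chen, Duong, He, Lee and Yan proved that $S_R^\lambda(H)f\to f$ a.e.\ for every $f\in L^p(\RN)$, $2\le p<\infty$, if $\lambda>\lambda(p)/2$, and that this is false if $0\le\lambda<\lambda(p)/2$. We give a short proof of their theorem. The convergence part rests on one Morawetz identity for the wave equation. It needs no square function, no trace lemma for the spectral projections and no interpolation. The divergence part follows from the uniform boundedness principle and classical estimates for Laguerre functions.
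\end{abstract}
\maketitle

\section{Introduction}

A classical question in harmonic analysis asks for which $\lambda\ge0$ a function $f\in L^p(\RN)$ is the almost everywhere limit, as $R\to\infty$, of its Bochner-Riesz means $(1+\Delta/R^2)_+^\lambda f$. For $2\le p<\infty$, Carbery, Rubio de Francia and Vega \cite{CRV} showed by weighted $L^2$ estimates that it is enough to have
\[
\lambda>\lambda(p):=\max\Big\{n\Big(\frac12-\frac1p\Big)-\frac12,\ 0\Big\}.
\]

\subsection*{Bochner-Riesz means for the Hermite operator}
We consider the same question for $H=-\Delta+|x|^2$. The Hermite functions form an orthonormal basis of eigenfunctions of $H$, and the eigenvalues are $\mu_k=2k+n$, $k\ge0$. With $P_k$ the projection onto the eigenspace of $\mu_k$, set
\[
S_R^\lambda(H)f=\sum_{\mu_k<R^2}\Big(1-\frac{\mu_k}{R^2}\Big)^\lambda P_kf,
\qquad
S_*^\lambda(H)f=\sup_{R>0}|S_R^\lambda(H)f|.
\]
We abbreviate these to $S_R^\lambda f$ and $S_*^\lambda f$. They make sense for every tempered distribution $f$, since each $P_k$ has a Schwartz kernel.

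\subsection*{Almost everywhere convergence}
Thangavelu (see \cite[Chapter 3]{Th}) obtained a.e.\ convergence for $\lambda>(3n-2)/6$. Chen, Lee, Sikora and Yan \cite{CLSY} obtained it for $\lambda>\lambda(p)$ when $n\geq2$ and $p\ge 2n/(n-2)$. Chen, Duong, He, Lee and Yan \cite[Theorem 1.1]{CDHLY} then discovered that the critical index is half the classical one.

\begin{thm}\label{main}
Let $2\le p\le\infty$ and $\lambda\ge0$. If $\lambda>\lambda(p)/2$, then
\begin{equation}\label{ae}
\lim_{R\to\infty}S_R^\lambda f=f\quad\text{a.e.\ for every }f\in L^p(\RN).
\end{equation}
When $n=1$ the condition reads $\lambda>0$. In the other direction, if $n\ge2$ and $p>2n/(n-1)$, then \eqref{ae} forces $\lambda\ge\lambda(p)/2$.
\end{thm}

Our purpose is to give a simple proof of this theorem. We also recover the weighted maximal estimate \cite[Theorem 1.2]{CDHLY}. Write $L^2_\alpha=L^2(\RN,(1+|x|)^{-\alpha}dx)$.

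\begin{thm}\label{weighted}
Let $\alpha,\lambda\ge0$. If $\lambda>\max\{(\alpha-1)/4,0\}$, then $S_*^\lambda$ is bounded on $L^2_\alpha$. For $\alpha<n$, boundedness on $L^2_\alpha$ forces $\lambda\ge\max\{(\alpha-1)/4,0\}$.
\end{thm}

The first assertion implies \eqref{ae}. Indeed, if $\lambda>\lambda(p)/2$, pick $\alpha$ with $n(1-2/p)<\alpha<1+4\lambda$. H\"older's inequality gives $L^p\subset L^2_\alpha$. The means converge everywhere for Schwartz functions, which are dense in $L^2_\alpha$, and the maximal estimate extends a.e.\ convergence to all of $L^2_\alpha$.

The proof in \cite{CDHLY}, given for $p<\infty$ and $\alpha<n$, decomposes the multiplier dyadically and estimates the resulting square functions. It uses a trace lemma for $P_k$, a weighted inequality for powers of $H$, bilinear interpolation, weighted Littlewood-Paley theory and a spatial localization by finite speed of propagation. Sharpness is derived from the Nikishin-Maurey theorem. Jeong, Lee and Ryu \cite{JLR} found a simpler argument for the twisted Laplacian, which removes the restrictions on $p$ and $\alpha$ and carries over to $H$ \cite[Section 6]{JLR}. It keeps the square functions and the trace lemma, and it localizes by oscillatory integral estimates for the Schr\"odinger propagator. For sharpness they construct counterexamples directly. Wei and Duan \cite{WD} adapted the square function method to Laguerre expansions. What is new in the present paper is the proof, not the statements.

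\subsection*{Maximal estimate away from the support}
We estimate $S_*^\lambda$ directly, without decomposing the multiplier. Let $B_r=\{x:|x|<r\}$. The main step is the following.

\begin{prop}\label{far}
Let $\lambda>0$, $M\ge1$ and $L\ge2M$. If $f\in L^2(\RN)$ vanishes on $B_L$, then
\begin{equation}\label{e:far}
\|S_*^\lambda f\|_{L^2(B_M)}\le C_{n,\lambda}\,M^{1/2}L^{-1/2-2\lambda}\|f\|_2 .
\end{equation}
\end{prop}

The exponent has a simple origin. The mean $S_R^\lambda f$ is a superposition of the waves $\cos(t\sqrt H)f$ with weights $O(R^{-\lambda}t^{-1-\lambda})$. These waves reach $B_M$ only after time $L/2$, which gives a factor $L^{-\lambda}$. They spend at most a fraction $O(M/L)$ of their time there, which gives $(M/L)^{1/2}$. These two factors alone would yield the classical index $\lambda(p)$. But the potential is at least $L^2$ on the support of $f$, so only $R\ge L/2$ matters. Hence $R^{-\lambda}$ contributes a second factor $L^{-\lambda}$, and the index is halved.

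\subsection*{Basic estimates}
The statement about the time spent in $B_M$ is made precise by a local energy estimate.

\begin{lemma}\label{energy}
Let $M,L\ge1$, and let $f\in C_c^\infty(\RN)$ vanish on $B_L$. For every interval $I$ of length at most $L$,
\[
\int_I\int_{B_M}|\cos(t\sqrt H)f(x)|^2\,dx\,dt\le C_nM\|f\|_2^2 .
\]
\end{lemma}

Near the support of $f$ we need only the known unweighted bound (see \cite[Corollary 3.3]{CLSY}), for which we include a proof.

\begin{lemma}\label{L2}
For $\lambda>0$ we have $\|S_*^\lambda f\|_2\le C_{n,\lambda}\|f\|_2$.
\end{lemma}

The techniques are classical. Lemma \ref{energy} is proved by the multiplier method of Morawetz \cite{Mo}, with a multiplier adapted to a ball in the spirit of Perthame and Vega \cite{PV}. Writing spectral multipliers in terms of the wave group is standard \cite{CGT}; see \cite{So,PT} for its use in summability problems. Lemma \ref{L2} is proved by the Mellin transform method of Cowling \cite{Co}. For sharpness we apply Meaney's divergence argument \cite{Me} to the radial eigenfunctions already used in \cite{CDHLY}.

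\subsection*{Organization of the paper}
Section \ref{s2} contains the proofs of the two lemmas. Proposition \ref{far} and the sufficiency part of Theorem \ref{weighted} are proved in Section \ref{s3}, and the two necessity statements in Section \ref{s4}. Constants $C$ may depend on $n,\lambda,\alpha,p$, but not on $f$, $M$, $L$, $R$ or the indices $i,j,k$.

\section{Two estimates for the Hermite operator}\label{s2}

We use two textbook facts (see \cite{Th}). First, a function belongs to the Schwartz class $\Sch$ exactly when its Hermite coefficients decrease rapidly, and then its Hermite series converges absolutely in $\Sch$. This justifies the termwise operations and integrations by parts below. Second, by Mehler's formula the kernel of $e^{-tH}$ is
\begin{equation}\label{mehler}
K_t(x,y)=(2\pi\sinh2t)^{-n/2}\exp\Big(-\frac{\coth t}{4}|x-y|^2-\frac{\tanh t}{4}|x+y|^2\Big).
\end{equation}

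Note also that if $f_m\to f$ in $\Sch'$, then $S_R^\lambda f_m\to S_R^\lambda f$ pointwise for each $R$. Hence
\begin{equation}\label{fatou}
S_*^\lambda f\le\liminf_{m\to\infty}S_*^\lambda f_m .
\end{equation}
By Fatou's lemma, it is therefore enough to prove maximal estimates for a dense class of functions.

\subsection{Proof of Lemma \ref{energy}: a Morawetz identity}
We may assume that $f$ is real and $\|f\|_2=1$. Let $u=H^{-1/2}\sin(t\sqrt H)f$. This is a smooth function of $t$ with values in $\Sch$, and
\[
u_t=\cos(t\sqrt H)f,\qquad u_{tt}=\Delta u-|x|^2u .
\]
Since $\|H^{1/2}g\|_2^2=\|\nabla g\|_2^2+\||x|g\|_2^2$ for $g\in\Sch$, at every time we have
\begin{equation}\label{cons}
\|u_t\|_2^2+\|\nabla u\|_2^2+\||x|u\|_2^2=1 .
\end{equation}
The support condition makes $u$ itself small. Since $|x|\ge L$ on the support of $f$,
\[
\|H^{-1/2}f\|_2^2=\langle f,H^{-1}f\rangle\le L^{-1}\big\||x|H^{-1}f\big\|_2\le L^{-1}\|H^{-1/2}f\|_2 .
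\]
Thus $\|u\|_2\le\|H^{-1/2}f\|_2\le L^{-1}\le 1$, and by \eqref{cons}
\begin{equation}\label{small}
\int(1+|x|)u^2\,dx\le\big(\|u\|_2+\||x|u\|_2\big)\|u\|_2\le 2L^{-1}.
\end{equation}

Now set
\[
\rho=(M^2+|x|^2)^{1/2},\qquad q=\frac{n-1}{2\rho},\qquad w=\frac{M^2}{\rho^3}.
\]
Then $\nabla\rho=x/\rho$ and $\nabla^2\rho=\rho^{-1}\mathrm{Id}-\rho^{-3}\,x\otimes x$, so that
\begin{equation}\label{rho}
\nabla^2\rho\ge w\,\mathrm{Id},\qquad \Delta\rho=2q+w .
\end{equation}
Write $\Lambda=u_t^2-|\nabla u|^2-|x|^2u^2$. The equation for $u$ and integration by parts give
\begin{align*}
\frac{d}{dt}\int u_t\,\nabla\rho\cdot\nabla u\,dx
&=\int\Big(-\frac{\Delta\rho}2\,\Lambda-\nabla^2\rho(\nabla u,\nabla u)+(x\cdot\nabla\rho)\,u^2\Big)dx,\\
\frac{d}{dt}\int u_t\,qu\,dx&=\int\Big(q\Lambda+\frac{\Delta q}2\,u^2\Big)dx .
\end{align*}
Let $F(t)=-\int u_t(\nabla\rho\cdot\nabla u+qu)\,dx$. Adding the two identities and using \eqref{rho}, we get
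\[
F'(t)\ge\frac12\int w\,(u_t^2+|\nabla u|^2)\,dx-\int\Big(\frac{w|x|^2}{2}+x\cdot\nabla\rho+\frac{\Delta q}2\Big)u^2\,dx .
\]
Here $w|x|\le1$, $|\nabla\rho|\le1$ and $|q|+|\Delta q|\le C$, uniformly in $M\ge1$. So the last integral is at most $CL^{-1}$ by \eqref{small}, and $|F|\le C$ by \eqref{cons} and the bound $\|u\|_2\le1$. Integration over $I$ yields
\[
\int_I\int w\,u_t^2\,dx\,dt\le C+C|I|L^{-1}\le C .
\]
Since $w\ge 2^{-3/2}M^{-1}$ on $B_M$, the lemma follows. \qed

\subsection{Proof of Lemma \ref{L2}: the Mellin transform}
The function $g(s)=(1-s)_+^\lambda-e^{-s}$ is $O(s)$ at $0$ and decays exponentially. Its Mellin transform is therefore bounded on the imaginary axis. By analytic continuation of the beta and gamma integrals it equals
\[
G(\tau):=\int_0^\infty g(s)s^{i\tau}\,\frac{ds}{s}
=\frac{\Gamma(\lambda+1)\Gamma(i\tau)}{\Gamma(\lambda+1+i\tau)}-\Gamma(i\tau),\qquad\tau\ne0 .
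\]
Stirling's formula gives $G(\tau)=O(|\tau|^{-1-\lambda})$. So $G$ is integrable and $g(s)=\frac1{2\pi}\int G(\tau)s^{-i\tau}d\tau$. Taking $s=\mu_k/R^2$, we obtain for $f\in\Sch$
\[
S_*^\lambda f\le\sup_{t>0}|e^{-tH}f|+\frac1{2\pi}\int_{\mathbb R}|G(\tau)|\,|H^{-i\tau}f|\,d\tau .
\]
By \eqref{mehler}, $0\le K_t(x,y)\le(4\pi t)^{-n/2}e^{-|x-y|^2/4t}$. Thus the first term is dominated by the Hardy-Littlewood maximal function of $f$. The second has $L^2$ norm at most $\|G\|_1\|f\|_2$, because $H^{-i\tau}$ is unitary. \qed

\section{Proof of the sufficiency part of Theorem \ref{weighted}}\label{s3}

\subsection{Reduction to Proposition \ref{far}}
The case $\alpha=0$ is Lemma \ref{L2}, so let $\alpha>0$. Put $A_0=B_1$ and $A_j=B_{2^j}\setminus B_{2^{j-1}}$ for $j\ge1$. Let $f_j=f\chi_{A_j}$ and $b_j=2^{-j\alpha/2}\|f_j\|_2$, so that $\sum b_j^2\sim\|f\|_{L^2_\alpha}^2$. We use Lemma \ref{L2} when $j\le i+1$, and Proposition \ref{far} with $M=2^i$, $L=2^{j-1}$ when $j\ge i+2$. This gives
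\[
2^{-i\alpha/2}\|S_*^\lambda f_j\|_{L^2(A_i)}\le
\begin{cases}
C\,2^{-(i-j)\alpha/2}\,b_j,& j\le i+1,\\[2pt]
C\,2^{(j-i)(\alpha-1)/2}\,2^{-2\lambda j}\,b_j,& j\ge i+2 .
\end{cases}
\]
Both bounds are at most $C2^{-\varepsilon|i-j|}b_j$, where $\varepsilon=\min\{\alpha/2,\,2\lambda-(\alpha-1)/2\}>0$. By \eqref{fatou} we have $S_*^\lambda f\le\sum_jS_*^\lambda f_j$, and Young's inequality for sequences gives
\[
\|S_*^\lambda f\|_{L^2_\alpha}^2\le C\sum_i\Big(\sum_j2^{-\varepsilon|i-j|}b_j\Big)^2\le C\|f\|_{L^2_\alpha}^2 .
\]

We turn to Proposition \ref{far}. By density we may suppose that $f\in C_c^\infty(\RN)$ and $f=0$ on $B_L$. We split the supremum at $R=L/2$.

\subsection{Proof of \eqref{e:far}: the range $R\le L/2$}
Since $\coth1>\tanh1>2/3$, formula \eqref{mehler} gives $K_1(x,y)\le Ce^{-(|x|^2+|y|^2)/3}$. Hence
\[
\|e^{-H}f\|_2\le C\int_{|y|\ge L}e^{-|y|^2/3}|f(y)|\,dy\le Ce^{-3L^2/10}\|f\|_2 .
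\]
Because $\|P_kf\|_2\le e^{\mu_k}\|e^{-H}f\|_2$, it follows that
\[
\Big\|\sup_{R\le L/2}|S_R^\lambda f|\Big\|_2\le\sum_{\mu_k\le L^2/4}\|P_kf\|_2
\le2e^{L^2/4}\|e^{-H}f\|_2\le Ce^{-L^2/20}\|f\|_2 .
\]
This is stronger than the bound required in \eqref{e:far}.

\subsection{Proof of \eqref{e:far}: the range $R\ge L/2$}
Let $v(t,x)=\cos(t\sqrt H)f(x)$. Then $v$ and $v_t$ vanish on $B_L$ at $t=0$, and for $0\le t<L$
\[
\frac d{dt}\int_{B_{L-t}}(v_t^2+|\nabla v|^2+|x|^2v^2)\,dx
=\int_{\partial B_{L-t}}(2v_t\partial_rv-v_t^2-|\nabla v|^2-|x|^2v^2)\,d\sigma\le0,
\]
where we have taken $f$ real, as we may. So $v=0$ for $|x|+t<L$, which is the usual finite speed of propagation. In particular, $v(t,x)=0$ for $x\in B_M$ and $0\le t\le L/2$.

By Fourier inversion, $(1-s^2)_+^\lambda=\int_0^\infty\kappa(t)\cos(st)\,dt$, where
\[
\kappa(t)=\frac2\pi\int_0^1(1-s^2)^\lambda\cos(st)\,ds=c_\lambda\,t^{-\lambda-1/2}J_{\lambda+1/2}(t).
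\]
The Bessel function is $O(t^{-1/2})$, so $|\kappa(t)|\le C(1+t)^{-1-\lambda}$. Taking $s=\sqrt{\mu_k}/R$ and rescaling $t$, we find
\[
S_R^\lambda f(x)=\int_0^\infty R\,\kappa(Rt)\,v(t,x)\,dt .
\]
Let $I_j=[jL/2,(j+1)L/2]$. For $x\in B_M$ and $R\ge L/2$ we obtain
\[
|S_R^\lambda f(x)|\le CR^{-\lambda}\int_{L/2}^\infty\frac{|v(t,x)|}{t^{1+\lambda}}\,dt
\le CL^{-1-2\lambda}\sum_{j\ge1}j^{-1-\lambda}\int_{I_j}|v(t,x)|\,dt .
\]
The right hand side does not depend on $R$. By the Cauchy-Schwarz inequality and Lemma \ref{energy}, each integral over $I_j$ has $L^2(B_M)$ norm at most $C(LM)^{1/2}\|f\|_2$. Since $\lambda>0$, the sum converges, and
\[
\Big\|\sup_{R\ge L/2}|S_R^\lambda f|\Big\|_{L^2(B_M)}\le CM^{1/2}L^{-1/2-2\lambda}\|f\|_2 .
\]
This proves Proposition \ref{far}, and with it the sufficiency parts of Theorems \ref{main} and \ref{weighted}. \qed

\section{Sharpness of the summability indices}\label{s4}

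Both necessity statements are consequences of the next proposition.

\begin{prop}\label{diverge}
Let $n\ge2$, $2n/(n-1)<p\le\infty$ and $0\le\lambda<\lambda(p)/2$. There is a radial $f\in L^p(\RN)$ such that $S_*^\lambda f=\infty$ almost everywhere.
\end{prop}

Since $S_R^\lambda f(x)$ is bounded when $R$ stays bounded, the means of this $f$ diverge a.e. This gives the necessity part of Theorem \ref{main}. In Theorem \ref{weighted} only the case $1<\alpha<n$ needs an argument. If $S_*^\lambda$ is bounded on $L^2_\alpha$ and $1<n(1-2/p)<\alpha$, then $S_*^\lambda f<\infty$ a.e.\ for all $f\in L^p\subset L^2_\alpha$. Hence $\lambda\ge\lambda(p)/2=(n(1-2/p)-1)/4$, and we let $n(1-2/p)$ increase to $\alpha$.

\subsection{A pointwise bound for the projections}
The following is a form of the limitation theorem of Hardy and Riesz \cite[Theorem 21]{HR}. We prove it with a Weyl fractional derivative, which is used for norm estimates in \cite[Section 4]{CDHLY}.

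\begin{lemma}\label{limit}
For $\lambda\ge0$, $f\in\Sch'$ and all $k$ and $x$, we have $|P_kf(x)|\le C\mu_k^\lambda\,S_*^\lambda f(x)$.
\end{lemma}

\begin{proof}
Fix an integer $N>\lambda$ and $\theta\in C_c^\infty(-1,1)$ with $\theta(0)=1$, and put
\[
\eta(t)=\int_t^\infty(r-t)^{N-\lambda-1}\theta^{(N+1)}(r)\,dr .
\]
This function is locally bounded and vanishes for $t\ge1$. Integration by parts shows that it is $O(|t|^{-\lambda-2})$ as $t\to-\infty$. Thus $\eta\in L^1$. Fubini's theorem and the beta integral give
\[
\int_s^\infty(t-s)^\lambda\eta(t)\,dt=B(\lambda+1,N-\lambda)\int_s^\infty(r-s)^N\theta^{(N+1)}(r)\,dr=c\,\theta(s)
\]
with $c\ne0$. Take $s=\mu_j-\mu_k$, multiply by $P_jf(x)$ and sum over $j$. Since $\theta(\mu_j-\mu_k)=\delta_{jk}$, we get
\[
c\,P_kf(x)=\int_0^{\mu_k+1}\eta(t-\mu_k)\,t^\lambda\,S_{\sqrt t}^\lambda f(x)\,dt,
\]
and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{diverge}}
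Let $a=n/2-1\ge0$, and let
\[
\mathscr L_k^a(s)=\Big(\frac{k!}{\Gamma(k+a+1)}\Big)^{1/2}e^{-s/2}s^{a/2}L_k^a(s)
\]
be the Laguerre functions, which are orthonormal in $L^2(0,\infty)$. Put $\psi_k(x)=c_n|x|^{-a}\mathscr L_k^a(|x|^2)$ with $c_n=(2/|\mathbb S^{n-1}|)^{1/2}$, so that $\|\psi_k\|_2=1$. We need three classical facts.
\begin{enumerate}
\item[(a)] If $f$ is radial, then $P_{2k}f=\langle f,\psi_k\rangle\psi_k$ \cite[Corollary 3.4.1]{Th}.
\item[(b)] For $1\le r\le2$ and $b\ge0$, we have $\|s^b\mathscr L_k^a(s)\|_{L^r(0,\infty)}\sim k^{1/r-1/2+b}$ for large $k$ \cite[Lemma 1.5.4]{Th}.
\item[(c)] Fej\'er's formula \cite[Theorem 8.22.1]{Sz}: as $k\to\infty$, uniformly for $s$ in compact subsets of $(0,\infty)$,
\[
\mathscr L_k^a(s)=\pi^{-1/2}(ks)^{-1/4}\Big(\cos\Big(2\sqrt{ks}-\frac{a\pi}2-\frac\pi4\Big)+o(1)\Big).
\]
\end{enumerate}

Polar coordinates and (b), with $r=p'$ and $b=a(1/2-1/p)$, give
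\[
\|\psi_k\|_{p'}\sim k^{\frac n2(\frac12-\frac1p)}=k^{\frac{\lambda(p)}2+\frac14}.
\]
This is the norm of the functional $\langle\,\cdot\,,\psi_k\rangle$ on the Banach space of radial $L^p$ functions. Since $\lambda<\lambda(p)/2$, the uniform boundedness principle provides a radial $f\in L^p$ with
\begin{equation}\label{ubp}
\sup_{k\ge1}k^{-\lambda-1/4}|\langle f,\psi_k\rangle|=\infty .
\end{equation}

Suppose that $S_*^\lambda f$ is finite on a set of positive measure. Then it is bounded, say by $D$, on some compact set $E\subset\RN\setminus\{0\}$ of positive measure. By (a) and Lemma \ref{limit},
\[
|\langle f,\psi_k\rangle|\,\|\psi_k\|_{L^2(E)}\le CD|E|^{1/2}k^\lambda,\qquad k\ge1 .
\]
On the other hand, (c), the identity $2\cos^2y=1+\cos2y$ and the Riemann-Lebesgue lemma in the variable $|x|$ show that
\[
\lim_{k\to\infty}k^{1/2}\|\psi_k\|_{L^2(E)}^2=\frac{c_n^2}{2\pi}\int_E|x|^{1-n}\,dx>0 .
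\]
Hence $\langle f,\psi_k\rangle=O(k^{\lambda+1/4})$, which contradicts \eqref{ubp}. \qed

\end{document}
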